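\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\newcommand{\MM}{\mathbf{M}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\PSp}{\mathrm{PSp}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\soc}{\operatorname{soc}}
\newcommand{\mt}[1]{\mathrm{#1}}
\newcommand{\Alt}[1]{\mathrm{A}_{#1}}
\newcommand{\Sym}[1]{\mathrm{S}_{#1}}
\newcommand{\Dih}[1]{\mathrm{D}_{#1}}
\newcommand{\Mat}[1]{\mathrm{M}_{#1}}
\newcommand{\ip}[2]{\langle #1\mid #2\rangle}

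\begin{document}

\title{The irreducible subgroups of the Monster}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Call a subgroup of the Monster $\MM$ irreducible if it normalises no non-trivial soluble subgroup. By the classification completed by Dietrich, Lee and Popiel, $\MM$ has $15$ conjugacy classes of irreducible maximal subgroups. We remove the hypothesis of maximality: $\MM$ has exactly $220$ classes of proper irreducible subgroups, and we list them. Their socles form $40$ classes, and these are precisely the proper semisimple subgroups with trivial centraliser. In particular, exactly seven classes of proper non-abelian simple subgroups have trivial centraliser, and every other one commutes with an element of order $2$ or $3$. The proofs use the list of maximal subgroups and other data from the literature, but no new machine computation.
\end{abstract}

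\maketitle

\section{Introduction}\label{sec_intro}

\noindent The Monster $\MM$ has $46$ conjugacy classes of maximal subgroups. Their determination, whose history is told in \cite{W17}, was finished by Dietrich, Lee and Popiel \cite{DLP}; the replacement of $\PSL_2(59)$ by $59{:}29$ is treated further in \cite{DLPP,DLPR}. Of these classes, $31$ consist of local subgroups and $15$ do not.

Call a subgroup of $\MM$ \emph{irreducible} if it normalises no non-trivial soluble subgroup, or equivalently if it lies in no local subgroup. The word is borrowed from groups of Lie type, where local subgroups in the defining characteristic lie in parabolic subgroups; compare the Lie primitive subgroups of \cite{CG}. The $15$ non-local classes are the maximal members of the set of proper irreducible subgroups. Here we determine the whole set. We call a group \emph{semisimple} if it is a direct product of one or more non-abelian simple groups, its \emph{factors}.

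\begin{theorem}\label{thmLocal}
A semisimple subgroup of $\MM$ that normalises a non-trivial soluble subgroup commutes with an element of order $2$ or $3$.
\end{theorem}

\begin{theorem}\label{thmSimple}
The Monster has exactly seven conjugacy classes of proper non-abelian simple subgroups with trivial centraliser, one for each of
\[
\PSL_2(11),\ \PSL_2(13),\ \PSL_2(19),\ \PSL_2(29),\ \PSL_2(41),\ \PSL_2(71),\ \PSU_3(4).
\]
Every other proper non-abelian simple subgroup commutes with an element of order $2$ or $3$.
\end{theorem}

\begin{theorem}\label{thmSemi}
The Monster has exactly $40$ conjugacy classes of proper semisimple subgroups $T$ with $C_\MM(T)=1$. They are listed, with the groups $N_\MM(T)/T$, in Table~\ref{tab:main}.
\end{theorem}

\begin{theorem}\label{thmIrr}
A proper subgroup $H$ of $\MM$ is irreducible if and only if $T\leq H\leq N_\MM(T)$ for a conjugate $T$ of a group in Table~\ref{tab:main}. There are exactly $220$ conjugacy classes of such subgroups.
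\end{theorem}

\begin{table}[t]
\small
\renewcommand{\arraystretch}{1.12}
\begin{tabular}{rllr|rllr}
\hline
 & $T$ & $N_\MM(T)/T$ & $\#$ & & $T$ & $N_\MM(T)/T$ & $\#$\\
\hline
1 & $\PSL_2(11)$ & $2$ & 2 & 21 & $A\times\Alt5[6]\times\Alt5[6]$ & $\Dih8$ & 8\\
*2 & $\PSL_2(13)$ & $2$ & 2 & 22 & $A\times\Alt5[5]\times\Alt6$ & $\Dih8$ & 8\\
*3 & $\PSL_2(19)$ & $2$ & 2 & 23 & $A\times\Alt5[6]\times\Alt6$ & $\Dih8$ & 8\\
*4 & $\PSL_2(29)$ & $2$ & 2 & 24 & $A\times\Alt6\times\Alt6$ & $\Dih8$ & 8\\
*5 & $\PSL_2(41)$ & $1$ & 1 & *25 & $A\times\Alt5[5]\times\Alt7$ & $\Dih8$ & 8\\
*6 & $\PSL_2(71)$ & $1$ & 1 & 26 & $A\times\Alt5[5]\times\PSL_3(2)$ & $2^2$ & 5\\
*7 & $\PSU_3(4)$ & $4$ & 3 & 27 & $B_5\times\Alt6$ & $2^2$ & 5\\
*8 & $A\times\Alt{12}$ & $2$ & 2 & 28 & $B_5\times\PSL_2(11)$ & $2$ & 2\\
9 & $A\times\Alt{11}$ & $2$ & 2 & 29 & $B_5\times\Mat{11}$ & $2$ & 2\\
10 & $A\times\Alt{10}$ & $2^2$ & 5 & *30 & $\Alt5\times\PSU_3(8)$ & $6$ & 4\\
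11 & $A\times\Mat{12}$ & $1$ & 1 & *31 & $\Alt6\times\Alt6\times\Alt6$ & $2\times\Sym4$ & 33\\
12 & $A\times\Mat{11}[11]$ & $1$ & 1 & 32 & $B\times\Alt6$ & $2^3$ & 16\\
13 & $A\times\Mat{11}[12]$ & $1$ & 1 & 33 & $B\times\PSL_2(11)$ & $2^2$ & 5\\
14 & $A\times\PSL_2(11)[11]$ & $1$ & 1 & *34 & $B\times\Mat{11}$ & $2^2$ & 5\\
15 & $A\times\PSL_2(11)[12]$ & $2$ & 2 & *35 & $L\times L'$ & $4$ & 3\\
16 & $A\times\Alt6[10]$ & $2^3$ & 16 & 36 & $L\times L''$ & $2$ & 2\\
17 & $A\times\Alt6[6{+}6']$ & $2^2$ & 5 & 37 & $L\times\Mat{11}$ & $1$ & 1\\
18 & $A\times\Alt5[10]$ & $2^2$ & 5 & *38 & $L\times\Mat{12}$ & $2$ & 2\\
19 & $A\times\Alt5[6{+}5]$ & $2$ & 2 & 39 & $\PSL_3(2)\times\PSL_2(16)$ & $4$ & 3\\
*20 & $A\times\Alt5[5]\times\Alt5[5]$ & $2\times\Sym4$ & 33 & *40 & $\PSL_3(2)\times\PSp_4(4)$ & $4$ & 3\\
\hline
\end{tabular}
\medskip
\caption{The proper semisimple subgroups $T$ of $\MM$ with trivial centraliser. Column $\#$ counts the classes of irreducible subgroups with socle $T$. A star means that $N_\MM(T)$ is maximal. The subgroups $A,B_5\cong\Alt5$, $B\cong\Alt6$ and $L,L',L''\cong\PSL_2(11)$ are defined in Section~\ref{sec_prel}. Brackets give the lengths of the non-trivial orbits of a subgroup of $C_\MM(A)\cong\Alt{12}$, and $6{+}6'$ denotes two inequivalent actions.}\label{tab:main}
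\end{table}

The starred rows of Table~\ref{tab:main} give the non-local part of the main theorem of \cite{DLP}. That paper obtains its last four cases by showing that each candidate socle has non-trivial centraliser or else has a maximal normaliser. Theorem~\ref{thmSimple} extends this alternative to all proper simple subgroups, with a single exceptional class, of groups $\PSL_2(11)$.

The closest earlier work is Norton's \cite{N98}, on mutually centralising pairs of subgroups and on simple subgroups containing an $\Alt5$ with $5\mt{A}$-elements. It was continued by Norton and Wilson \cite{NW02}, and by the computer searches of Holmes and Wilson \cite{HW08} and Holmes \cite{H08}. Our use of the centralisers of subgroups $\Alt5$ and $\Dih{10}$ follows Norton. Many of the individual subgroups in Table~\ref{tab:main} are visible in these sources, and the subgroups $\PSL_2(11)$ of Section~\ref{sec_L11} fall within the scope of the search in \cite{HW08}. What is new, to our knowledge, is Theorem~\ref{thmLocal} and the completeness and irredundancy of the lists. Second maximal subgroups of $\MM$ have recently been studied, for a different purpose, by Medina Capilla \cite{MC}.

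\begin{remark}
Our theorems depend on the classification of the maximal subgroups of $\MM$, and so on the computations behind it; we do not reprove it. We also use Norton's table of subgroups $\Alt5$, some facts about subgroups of order divisible by $11$ from Pisani and Popiel \cite{PP}, and standard data from \cite{atlas,BHRD}. These inputs are stated in Section~\ref{sec_prel} or where they are needed. The only substantial calculation is a piece of quaternion arithmetic in Section~\ref{sec_L11}, whose intermediate values are displayed.
\end{remark}

\begin{remark}
We do not classify up to conjugacy the simple subgroups with \emph{non-trivial} centraliser. Theorem~\ref{thmSimple} reduces that problem to the groups $2^{\cdot}\mathbf{B}$, $2^{1+24}{}^{\cdot}\mt{Co}_1$, $3^{\cdot}\mt{Fi}_{24}'$ and $3^{1+12}{}^{\cdot}2^{\cdot}\mt{Suz}$, since the factor $\mt{Th}$ of a $3\mt{C}$-centraliser commutes with an involution.
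\end{remark}

\section{Preliminaries}\label{sec_prel}

\noindent We use the notation of the Atlas \cite{atlas} for classes and extensions, and write $\Dih{n}$ for the dihedral group of order $n$. Unreferenced facts about element centralisers, character values and maximal subgroups of specific groups come from \cite{atlas}. A semisimple group is perfect, and each of its non-trivial quotients is semisimple and has more than one involution.

\subsection{The local maximal subgroups}\label{ss_local}
Of the $31$ local classes in \cite[Table~1]{DLP}, $24$ consist of groups with a normal subgroup of order $p$ or $p^2$, with $p$ prime. The other seven are
\begin{align*}
H_1&=2^{10+16}{}^{\cdot}\Omega_{10}^+(2), & H_2&=2^{5+10+20}{}^{\cdot}(\Sym3\times\PSL_5(2)),\\
H_3&=2^{3+6+12+18}{}^{\cdot}(\PSL_3(2)\times3\Sym6), & H_4&=3^{8}{}^{\cdot}\Omega_8^-(3).2,\\
H_5&=3^{3+2+6+6}{:}(\PSL_3(3)\times\mt{SD}_{16}), & H_6&=5^{3+3}{}^{\cdot}(2\times\PSL_3(5)),\\
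H_7&=5^4{:}(3\times\SL_2(25)){:}2.
\end{align*}
For $p\leq7$, every $p$-local subgroup of $\MM$ lies in one of the $31$ local maximal subgroups \cite{MS02,M03,W88,Ho}. The exponents above record an ascending chain of normal subgroups of $H_i$. For $i\leq6$, its first term $U_i$ is central in $O_p(H_i)$ and is the natural module for the linear or orthogonal group displayed.

We need two more facts from \cite[Section~4]{MS02}. First, the section $2^6$ of $H_3$ is irreducible for $3\Sym6$ and is centralised by $\PSL_3(2)$. Second, let $W$ be a subgroup of order $2^4$ in $U_2$; it is singular in the sense of \cite{MS02}. Then
\[
Q_W=\bigcap_{1\neq x\in W}O_2(C_\MM(x))
\]
is an elementary abelian group of order $2^7$ containing $W$. This order is also computed in \cite[Section~3]{DLPP}.

\subsection{The non-local maximal subgroups}\label{ss_nonlocal}
Six of these are almost simple, namely $\PGL_2(13)$, $\PGL_2(19)$, $\PGL_2(29)$, $\PSL_2(41)$, $\PSL_2(71)$ and $\PSU_3(4){:}4$. The others are
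\begin{align*}
N_1&=(\Alt5\times\Alt{12}){:}2, & N_2&=(\Alt6\times\Alt6\times\Alt6).(2\times\Sym4),\\
N_3&=(\Alt5\times\PSU_3(8){:}3){:}2, & N_4&=(\PSL_3(2)\times\PSp_4(4){:}2)^{\cdot}2,\\
N_5&=(\PSL_2(11)\times\Mat{12}){:}2, & N_6&=(\Alt7\times(\Alt5\times\Alt5){:}2^2){:}2,\\
N_7&=\Mat{11}\times\Aut(\Alt6), & N_8&=(\Sym5\times\Sym5\times\Sym5){:}\Sym3,\\
N_9&=(\PSL_2(11)\times\PSL_2(11)){:}4.
\end{align*}
By maximality, each of the $15$ groups is the full normaliser in $\MM$ of each of its non-trivial normal subgroups. In particular, its socle has trivial centraliser in $\MM$.

Write $\soc N_1=A\times\Alt{12}$. The group $N_1$ has index $2$ in $\Sym5\times\Sym{12}$ and projects onto both factors. Write $\soc N_7=F\times B$ with $F\cong\Mat{11}$ and $B\cong\Alt6$, and let $B_5<B$ be isomorphic to $\Alt5$.

Write $\soc N_5=L\times K$ with $K\cong\Mat{12}$. Then $N_5/K\cong\PGL_2(11)$ and $N_5/L\cong\Aut(\Mat{12})$, so $L$ and $K$ are each other's centralisers. There are two classes of subgroups $\PSL_2(11)$ in $K$, represented by a maximal subgroup $L'$ and a non-maximal subgroup $L''$. By \cite[Section~3]{PP}, $L'$ is conjugate to $L$ in $\MM$, $L''$ is not, and we may take $\soc N_9=L\times L'$.

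\subsection{Subgroups isomorphic to $\Alt5$}\label{ss_A5}
By \cite[Table~3]{N98} there are eight classes of subgroups $\Alt5$ in $\MM$. The \emph{type} of such a subgroup records the $\MM$-classes of its elements of orders $2$, $3$ and $5$. The centralisers are as follows.
\begin{equation}\label{A5table}
\begin{array}{l|l@{\qquad}l|l}
\mt{AAA} & \Alt{12} & \mt{BCA} & 2^{1+4}.(\Alt4\times\Alt5)\\
\mt{BAA} & 2.\Mat{22}.2 & \mt{BCB} & \Dih{10}\\
\mt{BBA} & \Mat{11} & \mt{BBB} & \Sym3\\
\mt{ACA} & \PSU_3(8){:}3 & \mt{BBB} & 2
\end{array}
\end{equation}
The subgroup $A$ has type AAA, and involutions of cycle type $2^4$ in $C_\MM(A)$ lie in $2\mt{B}$ \cite[Section~4]{N98}. Every centraliser in \eqref{A5table} has even order, and those for BAA and BCA have non-trivial centre. This gives the following.

\begin{lemma}\label{lemA5}
Let $T$ be semisimple with $C_\MM(T)=1$. Then $T\not\cong\Alt5$, and every factor $\Alt5$ of $T$ has type $\mt{AAA}$, $\mt{BBA}$ or $\mt{ACA}$. \qed
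\end{lemma}

\subsection{Fixed points}
We use two standard consequences of the cohomology exact sequence.

\begin{lemma}\label{lemFix}
Let a group $T$ act on a $p$-group $R$.
\begin{enumerate}
\item[(a)] Suppose that $W\leq Z(R)$ is elementary abelian and $T$-invariant, that $T$ centralises $R/W$, and that $|R/W|>|H^1(T,W)|$. Then $C_R(T)\neq1$.
\item[(b)] Suppose that $H^1(T,W)=0$ for each factor $W$ below $R$ in a chief series of $R{:}T$ through $R$. Then all complements to $R$ in $R{:}T$ are conjugate, and $|C_R(T)|=\prod_W|C_W(T)|$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), sending $x\in R$ to the cocycle $t\mapsto[x,t]$ defines a homomorphism $R/W\to H^1(T,W)$ with kernel $C_R(T)W/W$. Part (b) follows by induction along the series.
\end{proof}

We need the following values; see \cite{Bell} and \cite[Section~I.1]{AS}. The group $H^1(T,W)$ has order at most $2$ if $W$ is the natural module for $\PSL_3(2)$, or a $4$-dimensional irreducible $\mathbb{F}_2$-module for $\Alt6$, $\Alt7$ or $\Alt8$. It vanishes for the natural modules of $\PSL_3(3)$ and $\PSL_3(5)$ and their duals. The irreducible $\mathbb{F}_2\PSL_5(2)$-modules of dimension at most $20$ have dimension $1$, $5$ or $10$, and $H^1$ vanishes for all of them.

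\section{Proof of Theorem~\ref{thmLocal}}\label{sec_local}

\noindent We begin with two lemmas. The first overlaps with the study of isomorphism types of simple subgroups in \cite{NW02}, but has a short direct proof.

\begin{lemma}\label{lem81}
The Monster has no subgroup $\PSL_2(81)$ containing $5\mt{A}$-elements.
\end{lemma}

\begin{proof}
Let $S$ be such a subgroup. A Sylow $3$-subgroup $3^4$ of $S$ meets each of the two $S$-classes of elements of order $3$ in $40$ elements. The character of $\MM$ of degree $196883$ takes the values $782$, $53$ and $-1$ on $3\mt{A}$, $3\mt{B}$ and $3\mt{C}$, and $196883\equiv782\equiv53\pmod{81}$. If the $3^4$ has $c$ elements in $3\mt{C}$, then summing this character over it gives $54c\equiv0\pmod{81}$. As $c\in\{0,40,80\}$, we have $c=0$. By \eqref{A5table}, the centraliser in $\MM$ of every $\Alt5<S$ therefore has order divisible by $11$.

Let $y\in S$ have order $5$. Then $N_S(\langle y\rangle)\cong\Dih{80}$ lies in the subgroup $\Dih{10}\times\mt{HN}$ of $N_\MM(\langle y\rangle)$. It contains involutions $t_1,t_2$ inverting $y$ whose product has order $8$. This product centralises $y$, so lies in $\mt{HN}$. Thus the projections $t_1',t_2'$ to $\mt{HN}$ are involutions whose product has order $8$.

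The subgroups $\Dih{10}$ of $S$ are conjugate under $\PGL_2(81)$, so each $\langle y,t_i\rangle$ lies in an $\Alt5<S$. Hence $C_{\mt{HN}}(t_i')=C_\MM(\langle y,t_i\rangle)$ has order divisible by $11$. So $t_1'$ and $t_2'$ lie in the class $2\mt{A}$ of $\mt{HN}$. But the product of two elements of this class has order at most $6$.
\end{proof}

\begin{lemma}\label{lem23}
If $T<\MM$ is semisimple and $C_\MM(T)\neq1$, then $C_\MM(T)$ contains an element of order $2$ or $3$.
\end{lemma}

\begin{proof}
Suppose that $T$ centralises an element $g$ of prime order at least $5$. The centralisers of elements of class $13\mt{B}$ or of prime order at least $23$ are soluble. The $7\mt{B}$-centraliser $7^{1+4}{:}2\Alt7$ has no semisimple subgroup, since $2\Alt7$ has only one involution. If $g$ is in $5\mt{A}$, $7\mt{A}$, $11\mt{A}$, $13\mt{A}$, $17\mt{A}$ or $19\mt{A}$, then $T$ lies in $\mt{HN}$, $\mt{He}$, $\Mat{12}$, $\PSL_3(3)$, $\PSL_3(2)$ or $\Alt5$ respectively. These commute with $\Dih{10}$, $7{:}3$, $\PSL_2(11)$, $13{:}6$, $\PSp_4(4)$ and $\PSU_3(8)$.

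If $g\in5\mt{B}$, then $T\leq5^{1+6}{:}2\mt{J}_2$, so $T$ is $\Alt5$, $\PSL_3(2)$ or $\PSU_3(3)$. The first case is covered by \eqref{A5table}. In the others, the Schur--Zassenhaus Theorem conjugates $T$ into $2\mt{J}_2$, which has a central involution.
\end{proof}

Now let $T$ be semisimple and suppose that it normalises a non-trivial soluble subgroup, and hence a non-trivial elementary abelian $p$-subgroup. By Lemma~\ref{lem23}, it suffices to derive a contradiction from the assumption $C_\MM(T)=1$.

A semisimple group acts trivially on any group of order $p$ or $p^2$, because $\SL_2(2)$ is soluble and $\SL_2(p)$ has only one involution when $p$ is odd. The $p$-rank of $\MM$ is at most $2$ for $p\geqslant11$, so $p\leq7$. By Section~\ref{ss_local} we may assume that $T\leq H_i$ for some $i$. Then $T$ embeds in $H_i/O_p(H_i)$, where $p$ is now the prime belonging to $H_i$. Since $\SL_2(25)$ has only one involution, $i\neq7$. Put $U=U_i$, and note that $T$ fixes no non-zero vector of $U$. In particular, every minimal $T$-submodule of $U$ has dimension at least $3$. Recall also that $T\not\cong\Alt5$.

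\subsection*{The case $H_6$}
Here $T\cong\PSL_3(5)$. Put $Q=O_5(H_6)$, so that $QT$ is normal in $H_6$. By Lemma~\ref{lemFix}(b) and the Frattini argument, $H_6=QN_{H_6}(T)$. Choose $g\in N_{H_6}(T)$ mapping to the central involution of $H_6/Q$. Then $[g,T]\leq Q\cap T=1$, a contradiction.

\subsection*{The case $H_5$}
Here $T\cong\PSL_3(3)$. It centralises the section $3^2$ above $U$, and $H^1(T,U)=0$. Lemma~\ref{lemFix}(a), applied to the normal subgroup $3^{3+2}$, gives a contradiction.

\subsection*{The case $H_3$}
The only semisimple subgroups of $3\Sym6$ are isomorphic to $\Alt5$, so $T$ is $\PSL_3(2)$ or $\PSL_3(2)\times\Alt5$. In the first case $T$ centralises the section $2^6$ above $U$, and Lemma~\ref{lemFix}(a) applies to $2^{3+6}$. In the second case the factor $\Alt5$ has type AAA, by Lemma~\ref{lemA5}, since neither $\Mat{11}$ nor $\PSU_3(8){:}3$ contains $\PSL_3(2)$. But every $\PSL_3(2)<\Alt{12}$ fixes at least four points, so commutes with a $3$-cycle.

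\subsection*{The case $H_2$}
If $T$ is irreducible on $U$, then $T\cong\PSL_5(2)$. The argument used for $H_6$ then applies, with $g$ mapping to a non-trivial element of the direct factor $\Sym3$.

Otherwise let $W<U$ be a minimal submodule. As $T$ centralises $U/W$, it acts faithfully on $W$. If $\dim W=3$, then $T\cong\PSL_3(2)$, and Lemma~\ref{lemFix}(a) applies with $R=U$. If $\dim W=4$, then $T$ is $\Alt6$, $\Alt7$ or $\Alt8$. It normalises $Q_W$ and must centralise $Q_W/W\cong2^3$, so Lemma~\ref{lemFix}(a) applies with $R=Q_W$.

\subsection*{The case $H_4$}
The only maximal subgroups of $\Omega_8^-(3)$ that are irreducible on $U$ have shape $\PSL_2(81).2$ \cite[Chapter~8]{BHRD}. The proper semisimple subgroups of $\PSL_2(81)$ are $\Alt5$ and $\Alt6$, which are reducible. So if $T$ is irreducible, then it contains $\PSL_2(81)$. An element of order $5$ in $\Omega_8^-(3)$ lies in a subgroup $\Omega_4^-(3)$ and centralises a subgroup $3^4$ of $U$. A $5\mt{B}$-centraliser has $3$-part $3^3$. Hence the elements of order $5$ in $T$ lie in $5\mt{A}$, contrary to Lemma~\ref{lem81}.

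Thus $U$ has a proper minimal submodule $W$, which is totally singular or non-degenerate. In the first case $\dim W=3$ and $T$ centralises the $2$-dimensional space $W^\perp/W$. Then $T\cong\PSL_3(3)$, and Lemma~\ref{lemFix}(a) applies with $R=W^\perp$. In the second case $U=W\perp W^\perp$, and one summand has dimension at most $3$ or is a $4$-space of plus type. Its orthogonal group is soluble, so $T$ centralises it.

\subsection*{The case $H_1$}
Every maximal subgroup of $\Omega_{10}^+(2)$ is reducible on $U$ \cite[Chapter~8]{BHRD}. The group $\Omega_{10}^+(2)$ itself contains $\Omega_4^-(2)\times\Omega_6^-(2)\cong\Alt5\times\PSU_4(2)$, so is not a subgroup of $\MM$, by \eqref{A5table}. Hence $U$ has a proper minimal submodule $W$. If $W\leq W^\perp$, then the singular vectors of $W$ form a submodule of codimension at most $1$. So $W$ is again totally singular or non-degenerate.

Let $W$ be totally singular. Then $T$ centralises $W^\perp/W$, a space of plus type and dimension at most $4$, and so $T$ is faithful on $W$. If $\dim W$ is $3$ or $4$, then $T$ is $\PSL_3(2)$, $\Alt6$, $\Alt7$ or $\Alt8$, and Lemma~\ref{lemFix}(a) applies with $R=W^\perp$. If $\dim W=5$, then $T\cong\PSL_5(2)$. The chief factors of $O_2(H_1)T$ below $O_2(H_1)$ have dimensions $1$, $5$ or $10$, adding up to $26$. One of them is therefore trivial, and Lemma~\ref{lemFix}(b) gives $C_\MM(T)\neq1$.

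Let $W$ be non-degenerate. As $T$ centralises neither $W$ nor $W^\perp$, these spaces have minus type and dimensions $4$ and $6$ in some order. So $T\leq\Alt5\times\PSU_4(2)$, with non-trivial projections. The semisimple subgroups of $\PSU_4(2)$ are simple of order divisible by $5$. Since $T\not\cong\Alt5$, it follows that $T=X\times Y$, where $X\cong\Alt5$ centralises the $6$-space and $Y$ acts faithfully on it. Thus $C_\MM(X)$ contains $2^6{:}Y$. By Lemma~\ref{lemA5}, $C_\MM(X)\cong\Alt{12}$. But an elementary abelian subgroup of order $2^6$ in $\Alt{12}$ is a product of three regular four-groups, and its normaliser is soluble. This completes the proof of Theorem~\ref{thmLocal}. \qed

\section{Intermezzo --- Diagonal subgroups isomorphic to $\PSL_2(11)$}\label{sec_L11}

\noindent A subgroup of $L\times L'$ or $L\times L''$ that projects onto both factors is either the whole product or a \emph{diagonal}, isomorphic to $\PSL_2(11)$. Each product has two conjugacy classes of diagonals. This section proves the following.

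\begin{proposition}\label{prop11}
Some diagonals of $L\times L'$ and $L\times L''$ have trivial centraliser in $\MM$, and all such diagonals are conjugate in $\MM$. Their normalisers are isomorphic to $\PGL_2(11)$.
\end{proposition}

We reduce this to a statement about $J=2^{\cdot}\mt{J}_2$, which we prove first. Bars on elements and subgroups of $J$ denote images in $\mt{J}_2$.

\subsection{A configuration in $2^{\cdot}\mt{J}_2$}
We recall some facts from \cite{atlas,C80,Cnear}. The group $J$ has two faithful characters of degree $6$. They are algebraically conjugate, and vanish on the elements of order $3$ over the class $3\mt{B}$. Each is afforded by a unitary action on a $3$-dimensional right vector space $V$ over the quaternions $\HH$; we take the form $\ip{x}{y}$ to be linear in $y$.

The non-central involutions of $J$ are the lifts of the class $2\mt{A}$. One lift of each such element is a reflection
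\[
R(x)\colon y\mapsto y-2x\ip{x}{y}/\ip{x}{x},
\]
and we call $x$ a \emph{root}. The other lift is $-R(x)$, so the two lifts are not conjugate. No other non-trivial element of $J$ fixes a $2$-space pointwise. A product of two reflections has order at most $5$, so any two unit roots $x,x'$ satisfy
\begin{equation}\label{angles}
|\ip{x}{x'}|^2\in\{0,\ (3-\sqrt5)/8,\ 1/4,\ 1/2,\ (3+\sqrt5)/8,\ 1\}.
\end{equation}
Finally, if a subgroup of order $5$ in $\mt{J}_2$ commutes with a $2\mt{A}$-element, then its centraliser is $5\times\Dih{10}$.

\begin{lemma}\label{lemJ2}
Let $E\cong\SL_2(5)$ be a subgroup of $J$ whose elements of order $3$ lie over $3\mt{B}$, and let $\Omega$ be a transitive $E$-set of size $12$. For $n\in\Omega$, let $Z_n$ be the subgroup of order $5$ fixing $n$, and let $-n$ be its other fixed point. Suppose that $n\mapsto u_n$ is an equivariant map from $\Omega$ to the non-central involutions of $J$, with $u_n\neq u_{-n}$. Let $I_n$ be the set of elements of $\mt{J}_2$ that invert $\bar Z_n$ and centralise $\bar u_n$ and $\bar u_{-n}$.

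Then $I_n$ is a single $\bar Z_n$-class of involutions. Moreover, there exist $p,q,r,v\in\Omega$, with $Z_p,Z_q,Z_r,Z_v$ distinct, and $\bar c\in I_p$ such that:
\begin{enumerate}
\item[(a)] $\bar c\,\bar u_p$ commutes with $\bar u_v$;
\item[(b)] $\bar u_r\bar c\,\bar u_r\in I_q\bar u_{-q}$;
\item[(c)] $\bar c$ normalises neither $\bar Z_q$ nor $\bar Z_r$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: the action of $E$.} As $u_n$ commutes with $Z_n$, exactly five reflections commute with $Z_n$, and they generate a group $\Dih{10}$. The involutions $u_n$ and $u_{-n}$ are distinct and conjugate, so their images are distinct, and they correspond to two of these five reflections. Replacing $V$ by its algebraic conjugate if necessary, we assume that their root lines meet at an angle of $36^\circ$.

The five root lines are pairwise non-orthogonal eigenlines for $Z_n$, so a generator of $Z_n$ has a repeated quaternionic eigenvalue. This excludes the irreducible character of $E$ of degree $6$. The character vanishes on elements of order $3$, so $V=V_2\perp V_4$, with irreducible summands of complex dimensions $2$ and $4$. Identify $E$ with a group of unit quaternions, so that $V_2=\varepsilon\HH$, where $\varepsilon$ is a unit vector and $g\varepsilon=\varepsilon g$ for $g\in E$. We realise $V_4$ inside $\operatorname{Im}\HH\otimes_\RR\HH$, where $g$ acts by $x\otimes\lambda\mapsto gxg^{-1}\otimes g\lambda$. It is spanned by the vectors
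\[
\eta_n=\sqrt{3/2}\,\bigl(n\otimes n-\tfrac13(i\otimes i+j\otimes j+k\otimes k)\bigr),
\]
with $n$ a pure unit quaternion. These satisfy
\begin{equation}\label{eta}
\eta_{-n}=\eta_n,\qquad g\eta_n=\eta_{gng^{-1}}\,g,\qquad \ip{\eta_n}{\eta_m}=-\tfrac12\bigl(1+3(n\cdot m)\,nm\bigr).
\end{equation}
Identify $\Omega$ with the twelve pure unit quaternions $n$ for which $z_n=\exp(2\pi n/5)$ lies in $E$. They are the vertices of an icosahedron. There are two equivariant identifications, differing by sign.

\emph{Step 2: the roots.} The element $z_n$ has eigenvalue $z_n$ on $\varepsilon$ and $\eta_n$, and eigenvalue $z_n^3$ on the line orthogonal to both. So the five root lines for $Z_n$ are spanned by vectors $\varepsilon\alpha+\eta_n\beta$ with $\alpha,\beta$ in the complex field $\RR[n]$.

An element $s\in E$ inverting $Z_n$ is a pure quaternion orthogonal to $n$, and it acts on these lines by complex conjugation of $\alpha$ and $\beta$. It interchanges $u_n$ and $u_{-n}$, so it fixes exactly one of the five lines. That line is spanned by
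\[
a_n=\varepsilon\cos\theta+\eta_n\sin\theta,
\]
where $\theta$ does not depend on $n$. Changing the sign of $\varepsilon$ if necessary, we may take $0\leq\theta\leq\pi/2$. Put $b_n=-\varepsilon\sin\theta+\eta_n\cos\theta$. The five lines have representatives at multiples of $36^\circ$ in the real plane spanned by $a_n$ and $b_n\lambda$, for some unit $\lambda\in\RR[n]$. As $s$ reverses their cyclic order, $\bar\lambda=-\lambda$. So they are spanned by
\[
\xi_{n,h}=a_n\cos(36h)^\circ-b_n\,n\sin(36h)^\circ,\qquad -2\leq h\leq2.
\]
Both $s$ and $R(a_n)$ interchange the lines of $\xi_{n,h}$ and $\xi_{n,-h}$. More precisely,
\begin{equation}\label{sR}
sR(a_n)\,\xi_{n,h}=-\xi_{n,h}\,s.
\end{equation}
Hence $sR(a_n)$ maps into $I_n$. The centraliser of $\bar Z_n\times\langle\bar u_n,\bar u_{-n}\rangle$ is $\bar Z_n$, so $I_n$ is a coset of $\bar Z_n$. As $(sR(a_n))^2=-1$, it is a single $\bar Z_n$-class of involutions.

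To find $\theta$, take $m,n\in\Omega$ with $n\cdot m=\kappa=\pm1/\sqrt5$, and write $\xi_{n,h}=\varepsilon\alpha+\eta_n\beta$. By \eqref{eta},
\begin{align*}
|\ip{\xi_{n,h}}{\xi_{m,h}}|^2&=\tfrac{1+\kappa}2\bigl(|\alpha|^2+\tfrac{3\kappa-1}2|\beta|^2\bigr)^2+\tfrac{1-\kappa}2\bigl|\alpha^2-\tfrac{3\kappa+1}2\beta^2\bigr|^2\\
&=\tfrac14+\tfrac3{10}x+\tfrac9{20}x^2+\bigl(\tfrac1{10}+\tfrac\kappa2\bigr)\sin^2(72h)^\circ,
\end{align*}
where $x=\cos2\theta\cos(72h)^\circ$. For $h=1$, the values for the two signs of $\kappa$ differ by $(1+\sqrt5)/8$. By \eqref{angles}, the larger is $1/2$ or $(3+\sqrt5)/8$. The quadratic in $x$ is increasing for $|x|\leq\cos72^\circ$, so these give $\cos2\theta=-2/3$ and $\cos2\theta\approx0.862$ respectively. In the second case the value for $h=0$ is approximately $0.843$, contrary to \eqref{angles}. Therefore
\[
a_n=(\varepsilon+\sqrt5\,\eta_n)/\sqrt6,\qquad b_n=(a_n-\sqrt6\,\varepsilon)/\sqrt5.
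\]
Since $\xi_{-n,h}=\xi_{n,-h}$, our choice of $V$ shows that the root of $u_n$ is $\xi_{n,\pm2}$. We choose the identification of $\Omega$ so that it is $\xi_{n,2}$.

\emph{Step 3: coordinates.} Let $\tau=(\sqrt5+1)/2$ and $\sigma=\tau-1$. We may assume that the vectors $\tilde n=2n\sin72^\circ$, for $n\in\Omega$, are $\pm j\pm\tau k$ and their images under cyclic permutations of $i,j,k$. Then $i,j,k\in E$. Choose
\[
\tilde p=\tau i+k,\qquad \tilde q=i+\tau j,\qquad \tilde r=j+\tau k,\qquad \tilde v=-j+\tau k.
\]
Let $f_1=\varepsilon/\sqrt3+(-\sqrt5\,\eta_i-\eta_j+\eta_k)/\sqrt{12}$, and obtain $f_2$ and $f_3$ by applying the cycle $i\to j\to k\to i$ once and twice. By \eqref{eta} this is an orthonormal basis, in which $i,j,k\in E$ act by left multiplication on each coordinate. Put $A_n=\sqrt8\,a_n$ and
\[
X_n=2\sqrt8\,\xi_{n,2}=\sigma A_n-\bigl(A_n-(4,4,4)\bigr)\tilde n/\sqrt5,
\]
so that $\ip{A_n}{A_n}=8$ and $\ip{X_n}{X_n}=32$. From \eqref{eta} we find
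\begin{gather*}
A_r=(2+i,\ \sigma i,\ -\tau i),\qquad A_v=(2-i,\ -\sigma i,\ \tau i),\\
A_p=(-\tau j,\ 2+j,\ \sigma j),\qquad A_q=(\sigma k,\ -\tau k,\ 2+k),
\end{gather*}
and hence
\begin{align*}
X_r&=(2\sigma+\sigma i+\tau j+k,\ \ \sigma^2i+\sqrt5j+\tau^2k,\ \ -i+\sigma j+\sqrt5\tau k),\\
X_v&=(2\sigma-\sigma i-\tau j+k,\ \ -\sigma^2i-\sqrt5j+\tau^2k,\ \ i-\sigma j+\sqrt5\tau k),\\
X_p&=(\sqrt5\tau i-j+\sigma k,\ \ 2\sigma+i+\sigma j+\tau k,\ \ \tau^2i+\sigma^2j+\sqrt5k),\\
X_{-q}&=(-\sqrt5i-\tau^2j+\sigma^2k,\ \ -\sigma i-\sqrt5\tau j-k,\ \ 2\sigma-\tau i-j+\sigma k).
\end{align*}
Let $c=jR(A_p)$. Since $j\perp p$, we have $\bar c\in I_p$. The inner products
\begin{gather*}
\ip{X_p}{X_v}=8\tau(1-i+j+k),\qquad \ip{X_r}{X_{-q}}=8(-\tau-2i+\sigma j-k),\\
\ip{X_r}{A_q}=4(i-\sigma j-\tau k)
\end{gather*}
give
\begin{align*}
Y_0=R(X_p)X_v&=(-2-\sqrt5i+\tau^2j-\tau k,\ \ \sigma i-\tau j-k,\ \ \sigma^2i+3j-\sigma k),\\
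Y_1=R(X_r)X_{-q}&=(\sigma^2+\sigma i-j,\ \ -1+\tau i+\sigma j-2\sigma k,\ \ \sigma-i+\sqrt5\tau j+2\tau k),\\
Y_2=2R(X_r)A_q&=(-1+\sigma^2i-\sigma j+2\tau k,\ \ -\tau^2+i-\tau j-2k,\ \ \sigma^2-\sigma i-j+2k).
\end{align*}
The inner products $\ip{A_p}{Y_0}$, $\ip{A_p}{Y_1}$ and $\ip{A_p}{Y_2}$ are
\[
4(-1-\tau j+\sigma k),\qquad 4\sigma(1+i+j-k),\qquad 4(-\tau+2i-\sigma j-k),
\]
and therefore
\begin{equation}\label{three}
cY_0=X_vk,\qquad cY_1=Y_1k,\qquad cY_2=(\sigma Y_1-Y_2)k.
\end{equation}

The first equation says that $cR(X_p)$ fixes the root line of $u_v$, which proves (a).

For (b), let $c'=kR(A_q)R(X_{-q})$. Since $k\perp q$, its image lies in $I_q\bar u_{-q}$. By \eqref{sR} and $\ip{X_{-q}}{A_q}=8\sigma$, the element $c'$ maps $X_{-q}$ to $X_{-q}k$, and $2A_q$ to $(\sigma X_{-q}-2A_q)k$. By \eqref{three}, so does $R(X_r)cR(X_r)$. The two elements thus agree on $\varepsilon\HH+\eta_q\HH$. If they were different, their quotient would be a reflection with root orthogonal to this space, and so a sixth reflection commuting with $Z_q$. This proves (b).

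If (c) fails, then $\bar c$ normalises two Sylow $5$-subgroups of $\bar E$, so normalises $\bar E$. Then so does the image of $R(A_p)$. An automorphism of $\Alt5$ of order at most $2$ that centralises an element of order $5$ is trivial. So this image centralises $\bar E$, and $A_p$ and $A_q$ span the same line, which is false.
\end{proof}

\subsection{Proof of Proposition~\ref{prop11}}
Let $P\cong11^2$ be a Sylow $11$-subgroup of $\MM$. Then $N_\MM(P)=P{:}(\langle y\rangle\times E)$, where $y$ has order $5$ and acts on $P$ as a scalar, and $E\cong\SL_2(5)$. Let $w$ be the involution of $E$. By \cite[Theorem~4.2 and its proof]{PP}, the element $yw$ lies in $10\mt{D}$ and the elements of order $3$ in $E$ lie in $3\mt{C}$. Hence $y\in5\mt{B}$ and
\[
C_\MM(\langle y,w\rangle)=\langle y\rangle\times J,\qquad J\cong2^{\cdot}\mt{J}_2,\qquad Z(J)=\langle w\rangle.
\]
In a $3\mt{C}$-centraliser $3\times\mt{Th}$, an element of order $5$ has centraliser of order $9000$. A $3\mt{A}$-element of $\mt{J}_2$ has centraliser of order $1080$, which does not divide $9000$. So the elements of order $3$ in $E$ lie over $3\mt{B}$.

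Let $G$ be the group of elements of $C_\MM(w)$ that centralise or invert $y$. In $N_\MM(\langle y\rangle)=5^{1+6}{:}2\mt{J}_2{:}4$, the centraliser of $w$ induces a cyclic group of order $4$ on $\langle y\rangle$. As $|\Out(J)|=2$, the group $G$ induces inner automorphisms on $J$. This defines a homomorphism $\pi\colon G\to\mt{J}_2$. Two elements inverting $y$ have the same image under $\pi$ only if they agree modulo $\langle y,w\rangle$.

The group $E$ is transitive on the twelve subgroups of order $11$ in $P$. Label them $P_n$, for $n\in\Omega$, and define $Z_n$ and $-n$ as in Lemma~\ref{lemJ2}. Write $C_\MM(P_n)=P_n\times K_n$ with $K_n\cong\Mat{12}$, and put $L_n=C_\MM(K_n)$. Then $L_n\times K_n$ is conjugate to $L\times K$, with $P_n<L_n$. Being $Z_n$-invariant, $P\cap K_n$ equals $P_{-n}$. The group $\langle y\rangle\times Z_n$ lies in $N_{L_n}(P_n)\times N_{K_n}(P_{-n})\cong(11{:}5)^2$. So it equals $\langle y_n\rangle\times\langle y_{-n}\rangle$, where $y=y_ny_{-n}$ with $y_n\in L_n$ and $y_{-n}\in K_n$.

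Counting Sylow subgroups shows that each $11{:}5$ in $\Mat{12}$ lies in exactly one $\PSL_2(11)$ from each class. The maximal $\PSL_2(11)<K_n$ containing $P_{-n}\langle y_{-n}\rangle$ is conjugate to $L$, so is $L_{-n}$. Call the non-maximal one $L_n''$. The element $w$ normalises each of $L_n$, $L_{-n}$ and $L_n''$. On each it induces the outer involution centralising $y_{\pm n}$, and this commutes with all involutions inverting $y_{\pm n}$.

The normaliser of $\langle y_{-n}\rangle$ in $K_n$ is $2\times5{:}4$. Let $u_n$ be its central involution, so that
\begin{equation}\label{C55}
C_\MM(P_n\langle y\rangle)=\langle u_n\rangle\times\langle y_{-n}\rangle.
\end{equation}
It follows that $w$ centralises $u_n$, and that $n\mapsto u_n$ is an equivariant map to the non-central involutions of $J$. Also $u_n\neq u_{-n}$, since $C_\MM(P)=P$. So Lemma~\ref{lemJ2} applies; take $p,q,r,v$ and $\bar c$ from it.

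Let $\mathcal T_n\subseteq G$ be the set of involutions of $L_n\times L_{-n}$ that invert $y$. They invert $Z_n$ and centralise $u_n$ and $u_{-n}$, and $\mathcal T_n$ is $Z_n$-invariant. Hence $\pi(\mathcal T_n)=I_n=I_{-n}$. Ten involutions of $K_n$ invert $y_{-n}$. Five lie in $L_{-n}$, and their products with $u_n$ are the other five, which lie in $L_n''$. So $\mathcal T_nu_n$ is the set of involutions of $L_n\times L_n''$ that invert $y$. For $m\neq\pm n$ and $t\in\mathcal T_n\cup\mathcal T_nu_n$, the group
\[
D(m,t)=\langle P_m,y,t\rangle
\]
projects onto both factors of the corresponding product. Fix $t\in\mathcal T_p$ with $\pi(t)=\bar c$.

By (a), $tu_p$ maps $u_v$ to $u_v$ or $u_vw$. These are not conjugate in $J$, so $tu_p$ commutes with $u_v$. Thus $u_v$ centralises $D(v,tu_p)$. Since $L_p\times L_p''$ has trivial centraliser, $D(v,tu_p)$ is a diagonal. So one class of diagonals of $L\times L''$ has non-trivial centralisers.

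Next let $D=D(r,t)\leq L_p\times L_{-p}$ and $u=u_r$. By (b), $t^u$ lies in $\mathcal T_{-q}u_{-q}\langle w\rangle$. So the perfect group $D^u=\langle P_r,y,t^u\rangle$ lies in $(L_{-q}\times L_{-q}'')\langle w\rangle$, and hence in $L_{-q}\times L_{-q}''$. Thus $t^u\in\mathcal T_{-q}u_{-q}$ and $D^u=D(r,t^u)$. The products $L\times L'$ and $L\times L''$ are not conjugate, because $L''$ is not conjugate to $L$. So $D$ is a diagonal of the first kind and $D^u$ is a diagonal of the second kind.

By \eqref{C55}, $C_\MM(D)\leq\langle u_r\rangle\times\langle y_{-r}\rangle$. If $u_r$ commuted with $t$, then $\bar c$ would invert $\bar Z_q$, by (b). If $y_{-r}$ commuted with $t$, then $\bar c$ would centralise $\bar Z_r$. Both are excluded by (c), so $C_\MM(D)=1$. As $w$ induces an outer automorphism of $D$, we have $N_\MM(D)\cong\PGL_2(11)$.

Finally, $N_9$ induces a cyclic subgroup of order $4$ in $\Out(L\times L')\cong\Dih8$, and this interchanges the two classes of diagonals. So all diagonals of $L\times L'$ are conjugate to $D$. Of the two classes of diagonals of $L\times L''$, one consists of conjugates of $D$ and the other has non-trivial centralisers. \qed

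\section{Proofs of Theorems~\ref{thmSimple} and~\ref{thmSemi}}\label{sec_semi}

\noindent Let $T<\MM$ be semisimple with $C_\MM(T)=1$. By Lemma~\ref{lemA5}, the following three subsections cover all cases, and they are mutually exclusive. Note that an $\Alt5$ commuting with a product of two non-abelian simple groups has type AAA, by \eqref{A5table}.

\subsection{A factor of type AAA}\label{ss_AAA}
Let $T=A\times Y$ with $Y\leq C_\MM(A)=\Alt{12}$, so that $C_\MM(T)=C_{\Alt{12}}(Y)$. The $\MM$-classes of pairs $(A,T)$ correspond to the $\Sym{12}$-classes of subgroups $Y$. The stabiliser of $A$ in $N_\MM(T)/T$ is $N_{\Sym{12}}(Y)/Y$, in which the odd permutations induce outer automorphisms of $A$.

Suppose that $Y$ is simple. Then it is one of $\Alt5,\dots,\Alt{12}$, $\PSL_2(7)$, $\PSL_2(8)$, $\PSL_2(11)$, $\Mat{11}$ and $\Mat{12}$. If $Y$ has three fixed points, then it commutes with a $3$-cycle. If it has two equivalent non-trivial orbits, or is a transitive $\Alt5$, then it commutes with an involution of cycle type $2^6$. The remaining actions are the twelve in rows 8--19. In each of these, $C_{\Sym{12}}(Y)$ is trivial or generated by the transposition of two fixed points, so $C_\MM(T)=1$.

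In rows 18 and 19 the involutions of $Y$ have cycle type $2^4$, so $Y$ is not conjugate to $A$. Thus the twelve groups $T$ are pairwise non-conjugate, and $N_\MM(T)/T\cong N_{\Sym{12}}(Y)/Y$. This is the direct product of $C_{\Sym{12}}(Y)$ and the group of outer automorphisms of $Y$ preserving its permutation representation, as recorded in the table.

Suppose that $Y$ is not simple. Two factors cannot both act non-trivially on one orbit of $Y$. Indeed, each would have at most two orbits on it, so both would be transitive and hence regular. So $Y$ has two factors, with disjoint supports, and is one of
\begin{gather*}
\Alt5[5]\times\Alt5[5],\quad \Alt5[5]\times\Alt5[6],\quad \Alt5[6]\times\Alt5[6],\quad \Alt5[5]\times\Alt6,\\
\Alt5[6]\times\Alt6,\quad \Alt6\times\Alt6,\quad \Alt5[5]\times\Alt7,\quad \Alt5[5]\times\PSL_3(2).
\end{gather*}
Each has trivial centraliser in $\Alt{12}$, and all factors $\Alt5$ of $T$ have type AAA. Label a pair $\{X,X'\}$ of such factors by $5$ or $6$, according as $X'$ is $\Alt5[5]$ or $\Alt5[6]$ in $C_\MM(X)$. The label is symmetric, since $C_\MM(X\times X')$ is $\Alt7$ or $\Alt6$ respectively.

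For the first three groups $Y$, the order of $N_{\Sym{12}}(Y)/Y$ is $16$, $4$ and $8$. So $\soc N_8$ arises from the first. Its three pairs all have label $5$, because $N_8$ is transitive on its factors. Hence two labels $5$ in a triple force the third to be $5$. The second group $Y$ therefore gives labels $5,6,6$, and viewed from the factor common to the two labels $6$, this is the third case. We obtain rows 20 and 21. In row 21 the normaliser fixes that common factor, and the quotient is $(\PGL_2(5)\wr2)/(\Alt5\times\Alt5)\cong\Dih8$. Likewise $Y=\Alt6\times\Alt6$ gives row 24.

In the other four cases $T=A\times X\times X_0$, with $X\cong\Alt5$. The $\Sym{12}$-class of $Y$ is determined by the label of $\{A,X\}$ and the isomorphism type of $X_0$. So the four groups $T$ are pairwise non-conjugate, and in each some element of $N_\MM(T)$ interchanges $A$ and $X$. If $X_0$ is $\Alt6$ or $\Alt7$, then $N_{\Sym{12}}(Y)/Y\cong2^2$ maps isomorphically onto $\Out(A)\times\Out(X)$. Hence $N_\MM(T)/T\cong\Dih8$, giving rows 22, 23 and 25. Row 25 must be $\soc N_6$.

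If $X_0\cong\PSL_3(2)$, then $N_\MM(T)$ normalises $C_\MM(A\times X)\cong\Alt7$, so lies in a conjugate of $N_6$. As $X_0$ is self-normalising in $\Sym7$, we get $N_\MM(T)=X_0\times(A\times X){:}2^2$. This is row 26.

\subsection{A factor $\Alt5$, but none of type AAA}
Write $\soc N_2=S_1\times S_2\times S_3$, with each $S_i\cong\Alt6$. The following lemma is also needed in Section~\ref{ss_noA5}.

\begin{lemma}\label{lemB}
\begin{enumerate}
\item[(a)] If $X<S_3$ is isomorphic to $\Alt5$, then $X$ has type $\mt{AAA}$, and $S_3$ commutes with the normaliser of $S_1\times S_2$ in $C_\MM(X)\cong\Alt{12}$. The same holds with the indices permuted.
\item[(b)] The subgroup $B_5$ has type $\mt{BBA}$, and $C_\MM(B_5)=C_\MM(B)=F$.
\item[(c)] A subgroup $\Alt6[6{+}6']$ of $C_\MM(A)$ is conjugate to $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The type is AAA since $X$ commutes with $S_1\times S_2$. We have
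\[
|C_{N_2}(S_3)|\geqslant|N_2|/(3\,|\Aut(\Alt6)|)=4\cdot360^2=|N_{\Alt{12}}(\Alt6\times\Alt6)|,
\]
and $C_{N_2}(S_3)$ lies in the normaliser in question.

(b) A subgroup $\Alt5$ of $L$ commutes with $K$, so has type AAA. We may therefore assume that $K<C_\MM(A)$. Every $\Mat{11}<\Alt{12}$ lies in an $\Sym{12}$-conjugate of $K$, and so commutes with a $\PSL_2(11)$. As $C_\MM(F)\cong\Aut(\Alt6)$, the group $F$ cannot centralise an $\Alt5$ of type AAA. The only other centraliser in \eqref{A5table} containing $\Mat{11}$ is that of type BBA.

(c) Let $D$ be such a subgroup. It lies in an $\Sym{12}$-conjugate of $K$, as the derived group of a hexad stabiliser, and in a conjugate of $S_1\times S_2$. So $C_\MM(D)$ contains subgroups $\PSL_2(11)$ and $\Alt6$. A subgroup $D_5\cong\Alt5$ of $D$ is an $\Alt5[6{+}5]$. Thus it has $2\mt{B}$-involutions and $C_\MM(A\times D_5)=1$, so it has type BBA by Lemma~\ref{lemA5}. Now $C_\MM(D)\leq C_\MM(D_5)\cong\Mat{11}$, and equality holds because $\PSL_2(11)$ is maximal in $\Mat{11}$. By (b) we may conjugate so that $C_\MM(D)=F$. Then $D\leq C_\MM(F)\cong\Aut(\Alt6)$, whence $D=B$.
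\end{proof}

If $T$ has a factor of type BBA, then we may assume that $T=B_5\times Y$ with $Y\leq F$, and $Y$ is simple. If $Y\cong\Alt5$, then it commutes with $\Aut(\Alt6)$, and Lemma~\ref{lemA5} forces it to have type AAA, which we have excluded. So $Y$ is $\Alt6$, $\PSL_2(11)$ or $\Mat{11}$. Each is unique up to conjugacy in $F$ and has trivial centraliser there. Moreover $N_\MM(T)=N_F(Y)\times\Sym5$. This gives rows 27--29.

If $T$ has a factor of type ACA, then the rest of $T$ is $\PSU_3(8)$ or $\PSL_2(8)$. The latter lies in a subgroup $3\times\PSL_2(8)$ of $\PSU_3(8)$, so $T$ is conjugate to $\soc N_3$. A Sylow $19$-subgroup of $T$ has centraliser $19\times\Alt5\leq T$. So $N_3/T$ is cyclic, by the Frattini argument. This is row 30.

\subsection{No factor $\Alt5$}\label{ss_noA5}
By Theorem~\ref{thmLocal}, $T$ lies in no local subgroup. So it lies in a non-local maximal subgroup $N$, and hence in $\soc N$, since $N/\soc N$ is soluble. It projects non-trivially to every factor of $\soc N$, because $C_\MM(T)=1$. Therefore $\soc N$ has no factor $\Alt5$. As $\soc N_9<\soc N_5$, we may assume that $N$ is almost simple or is one of $N_2$, $N_4$, $N_5$ and $N_7$.

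\smallskip\noindent\emph{The almost simple groups.} In their socles, every proper semisimple subgroup is isomorphic to $\Alt5$. So $T=\soc N$, giving rows 2--7.

\smallskip\noindent\emph{The group $N_2$.} The factors of $T$ are copies of $\Alt6$, supported on disjoint sets of coordinates. If there are three, we have row 31.

Consider a diagonal subgroup $D\cong\Alt6$ of $S_1\times S_2$, acting on $12$ points as in Lemma~\ref{lemB}(a). If its two actions on six points are equivalent, then it commutes with an involution of type $2^6$ interchanging $S_1$ and $S_2$. By Lemma~\ref{lemB}(a), this involution centralises $D\times S_3$. Otherwise $D$ is conjugate to $B$, by Lemma~\ref{lemB}(c), and $D\times S_3$ is conjugate to $B\times\Alt6\leq\soc N_7$. So if $T$ has two factors, then it is counted under $N_7$ below.

Suppose that $T$ is simple. Take a subgroup $\Alt5$ of $T$, with projections $X_i<S_i$, and label the three pairs $\{X_i,X_j\}$ as in Section~\ref{ss_AAA}. Two labels agree, say those of $\{X_3,X_1\}$ and $\{X_3,X_2\}$. Then $X_1$ and $X_2$ have the same orbit lengths in $C_\MM(X_3)$. So the projection $D$ of $T$ to $S_1\times S_2$ has two equivalent actions, and $T\leq D\times S_3$ commutes with an involution. This is a contradiction.

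\smallskip\noindent\emph{The group $N_7$.} A simple $T$ would lie in $B\times\Alt6$. We have just seen that this group is conjugate into $\soc N_2$, and that simple subgroups of $\soc N_2$ have non-trivial centralisers. So $T=B\times Y$, where $Y\leq F$ is $\Alt6$, $\PSL_2(11)$ or $\Mat{11}$, and $C_\MM(T)=C_F(Y)=1$. When $Y\cong\Alt6$, its centraliser contains $\Aut(\Alt6)$, so $Y$ is not conjugate to $B$. Thus $N_\MM(T)=N_F(Y)\times\Aut(\Alt6)$ in all three cases, giving rows 32--34.

\smallskip\noindent\emph{The group $N_5$.} If $T$ is simple, then it is conjugate to a diagonal of $L\times L'$ or $L\times L''$, and Proposition~\ref{prop11} gives row 1. Otherwise $T=L\times Y$, where $Y\leq K$ is $\Alt6$, $L'$, $L''$, $\Mat{11}$ or $K$. Each of these is unique up to conjugacy in $\Aut(K)$ and has trivial centraliser in $K$. If $Y\cong\Alt6$, then it is conjugate to $B$ by Lemma~\ref{lemB}(c), and we are in row 33. If $Y=L'$, then $N_\MM(T)=N_9$, giving row 35. In the other cases $Y$ is not conjugate to $L$, so $N_\MM(T)/T\cong N_{\Aut(K)}(Y)/Y$. This has order $2$, $1$ and $2$ respectively, giving rows 36--38.

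\smallskip\noindent\emph{The group $N_4$.} An element of order $17$ has centraliser $17\times\PSL_3(2)$ in $\MM$. Hence $C_\MM(\PSp_4(4))=\PSL_3(2)$, and $N_4/\PSL_3(2)$ is the full automorphism group $\PSp_4(4){:}4$. As $7$ does not divide $|\PSp_4(4)|$, we have $T=\PSL_3(2)\times Y$, where $Y$ is $\Alt6$, $\PSL_2(16)$ or $\PSp_4(4)$. A subgroup $\Alt6$ commutes with a field automorphism in $\PSp_4(4){:}2$, and so is excluded. The two classes of $\PSL_2(16)$ are fused in $\PSp_4(4){:}4$, where their normalisers are $\Aut(\PSL_2(16))=\PSL_2(16){:}4$. This gives rows 39 and 40.

\smallskip
The groups found in this subsection are pairwise non-isomorphic, except for $L\times L'$ and $L\times L''$, which are not conjugate. This proves Theorem~\ref{thmSemi}. Theorem~\ref{thmSimple} follows from rows 1--7 and Lemma~\ref{lem23}. \qed

\section{Proof of Theorem~\ref{thmIrr}}

\noindent Each group in Table~\ref{tab:main} is irreducible by Theorem~\ref{thmLocal}, and hence so are its overgroups.

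Conversely, let $H<\MM$ be irreducible. Then $H$ is non-trivial and has trivial Fitting subgroup. So $T=\soc H$ is semisimple and $C_H(T)=1$. We must show that $C=C_\MM(T)$ is trivial.

Suppose not. Since $H$ normalises $C$, the Fitting subgroup of $C$ is trivial. Hence $S=\soc C$ is semisimple, and $C_\MM(T\times S)=C_C(S)=1$. So $T\times S$ appears in Table~\ref{tab:main}. As $H\cap(T\times S)=T$, the group $H/T$ embeds in $N_\MM(T\times S)/(T\times S)$, and it is intransitive on the factors of $T\times S$. In rows 20 and 31, the elements of order $3$ in the quotient $2\times\Sym4$ permute the three factors transitively. The table therefore shows that $H/T$ is a $2$-group or is cyclic.

Now $H$ acts on $S$ through $H/T$. A $2$-group acting on a group of even order has a non-trivial fixed point. A single automorphism either has a non-trivial fixed point or normalises a Sylow $2$-subgroup \cite[Theorem~10.1.2]{Gor}. In every case $H$ normalises a non-trivial soluble subgroup of $S$, a contradiction. So $C=1$, and $T$ is in Table~\ref{tab:main}.

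Finally, if $T$ is in the table and $T\leq H\leq N_\MM(T)$, then $\soc H=T$. So the classes of irreducible subgroups with socle conjugate to $T$ correspond to the classes of subgroups of $N_\MM(T)/T$. The quotients that occur are as follows.
\[
\begin{array}{l|cccccccc}
N_\MM(T)/T & 1 & 2 & 4 & 2^2 & 6 & 2^3 & \Dih8 & 2\times\Sym4\\
\hline
\text{classes of subgroups} & 1 & 2 & 3 & 5 & 4 & 16 & 8 & 33\\
\text{rows of Table~\ref{tab:main}} & 7 & 12 & 4 & 7 & 1 & 2 & 5 & 2
\end{array}
\]
The total is $7+24+12+35+4+32+40+66=220$. \qed

\end{document}
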